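\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator*{\hocolim}{hocolim}
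\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\title{On the layers of the equivariant homotopy coniveau tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a scheme $X$ of finite type over a field $k$. Levine and Serp\'e showed that, if $\sharp G$ is invertible in $k$, the layers of the homotopy coniveau tower for coherent $G$-sheaves on $X$ are equivariant cycle complexes. We give a short proof which takes from $K$-theory only Quillen's basic theorems, and which works for every finite group. The tower is rewritten as a colimit over all affine spaces. The two moving lemmas that are needed, including the one behind Bloch's localization theorem, then follow from explicit formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several constructions of a spectral sequence from higher Chow groups to $K$-theory are now known. The one due to Bloch--Lichtenbaum \cite{BL}, extended by Friedlander--Suslin \cite{FS} and Levine \cite{TechLoc}, filters the $K$-theory of $X\times\Delta^*$ by the dimension of supports. Grayson's uses commuting automorphisms, and was analyzed by Suslin \cite{Suslin}. In both cases the hard part is to identify the layers of the filtration.

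Levine and Serp\'e \cite{LS} treated the first construction for a finite group $G$ acting on a finite type $k$-scheme $X$, with $\sharp G$ invertible in $k$. Their main theorem says that a cycle map
\[
cl_p:G_{(p/p-1)}(G,X,-)\to z_p(G,X,-),
\]
from the $p$th layer to a cycle complex with coefficients in the groups $K_0(G_x,\kappa(x))$, is a weak equivalence. This yields a spectral sequence
\begin{equation}\label{eqn:SS}
E^1_{p,q}=CH_p(G,X,p+q)\Longrightarrow G_{p+q}(G,X).
\end{equation}
Their proof has three ingredients. The moving lemma by blow-ups of Bloch \cite{BlochMov} and Levine \cite{TechLoc} reduces the problem to a point. Levine's description of the layers of a well-connected theory \cite{LeHo}, which rests on that lemma and on a version of Chow's moving lemma \cite{LeChow}, is then applied. Finally, well-connectedness is checked by means of results of Vorst and Weibel on the $K$-theory of singular rings. A closely related theorem for central simple algebras is proved by Kahn--Levine \cite{KL}, also using \cite{LeHo}.

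The proof given here uses none of these results, and makes no assumption on $\sharp G$. Let $C_p(X)$ be the homotopy fiber of $cl_p$. By definition it is a colimit over closed subsets of the schemes $X\times\Delta^r$ that meet all faces properly. We first show that one may instead take the colimit over \emph{all} closed subsets of dimension at most $p+\dim A$ in $X\times A$, with $A$ running through all affine spaces. Homotopies can then be given as natural transformations. Three steps remain.

First, $C_p$ has localization sequences. We subdivide a simplex by monomial maps, and control the dimensions of closures by a short elimination argument. Second, $C_p(X)=0$ when $\dim X\le p$, because $\GL_n$ of the semi-local simplices is a contractible simplicial group. Third, for affine $X$ and a closed subset $W\subset X\times\Delta^r$, two shears move subsets of $(X\times\Delta^r\times\A^1)\setminus(W\times0)$ into good position. From this we deduce that the localization equivalence
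\[
C_p(X)\to\hofib\bigl(C_p(X\times\A^1)\to C_p(X\times\Gm)\bigr)
\]
factors through a colimit of the spectra $C_{p+r}(W)$ with $\dim W\le p+r$. These vanish by the second step, so $C_p(X)=0$.

Several of the ideas have earlier sources. Subdividing a corner into little cubes along a toric modification is the idea of \cite{BlochMov, TechLoc}; see also \cite{Park}. Our version needs no tower of blow-ups, no unimodular fan and no chain homotopies. The elimination argument is of the kind used in tropical geometry \cite{BG, Tevelev}. Applying the tower to its own supports, and computing the top layer on semi-local simplices, is the strategy of \cite{LeHo}; our computation of that layer is a form of Suslin's rational contractibility \cite{Suslin}. Lemma~\ref{lem:Kan} is a variant of the generic translations of \cite{AlgCyc, SuslinEt}, and the use of shears to move points in the complement of a subvariety goes back to Gromov \cite{Gromov} and Winkelmann \cite{Wink}. A different cycle complex without good position conditions has been studied by Bolbachan \cite{Bolb}.

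\section{Equivariant $G$-theory with supports}

Throughout, $k$ is a field and $G$ is a finite group. A \emph{$G$-scheme} is a $k$-scheme of finite type with an action of $G$ over $k$. An \emph{affine space} is a $k$-scheme isomorphic to some $\A^n$, with trivial action; morphisms of affine spaces are arbitrary $k$-morphisms. We put $\dim\emptyset=-\infty$. Diagrams of spectra are understood in the homotopy coherent sense, abelian groups are regarded as Eilenberg--MacLane spectra, and $E=0$ means that $E$ is weakly contractible.

We use the following standard facts; see \cite[\S1]{Quillen} and \cite[Chapter 4]{HTT} for the first three. Let $u:\cI\to\cJ$ be a functor of small categories, and $c$ a contravariant functor from $\cJ$ to spectra.
\begin{enumerate}
\item[(H1)] If all comma categories $u/j$ are contractible, then $u$ is a weak equivalence on nerves, and so is $\hocolim_{\cI^\op}cu\to\hocolim_{\cJ^\op}c$.
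\item[(H2)] If $u$ is a fibered category, a homotopy colimit over $\cI^\op$ can be taken first along the fibers and then over $\cJ^\op$. In particular $u$ is a weak equivalence if its fibers are contractible.
\item[(H3)] A natural transformation $\eta:u\to u'$ gives a homotopy between the maps of nerves. It also gives a homotopy between the canonical map $\hocolim cu'\to\hocolim c$ and its analog for $u$ precomposed with $\eta^*$.
\item[(H4)] A simplicial ring in which $0$ and $1$ are joined by an edge is a contractible Kan complex, since its homotopy groups are modules over $\pi_0=0$.
\end{enumerate}

Let $G(G,T)$ be the $K$-theory spectrum of coherent $G$-sheaves on $T$. It is connective. It is contravariant for equivariant morphisms of finite Tor-dimension and covariant for finite ones, and the two operations commute in Tor-independent squares. It takes filtered limits of noetherian schemes with flat affine transition maps to colimits. For a closed $G$-stable subset $Z\subset T$, localization and d\'evissage give
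\[
G(G,Z)\xrightarrow{\ \sim\ }G^Z(G,T):=\hofib\bigl(G(G,T)\to G(G,T\setminus Z)\bigr)
\]
for any $G$-stable scheme structure on $Z$. None of this depends on the order of $G$; see \cite[\S\S5, 7]{Quillen} and \cite[\S\S1, 2]{Thomason}.

Fix a $G$-scheme $X$. An \emph{$X$-domain} is a $G$-stable open subscheme $T\subset X\times A$, with $A$ an affine space; we write $n(T)=\dim A$. Morphisms of $X$-domains are equivariant $X$-morphisms. Such a morphism $f:T'\to T$ factors as
\begin{equation}\label{eqn:graph}
T'\to T'\times_XT\to T.
\end{equation}
The second map is smooth of relative dimension $n(T')$. The first is cut out by the regular sequence of $n(T)$ invariant functions $a_i-f^*a_i$, where the $a_i$ are coordinates on $A$. So $f$ has finite Tor-dimension, and we have $f^*:G^Z(G,T)\to G^{Z'}(G,T')$ whenever $f^{-1}Z\subset Z'$.

Let $F_j\subset G_0(G,Z)$ be generated by the classes of $G$-sheaves with support of dimension at most $j$.

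\begin{lem}\label{lem:filt}
In this situation $f^*F_j\subset F_{j+n(T')-n(T)}$.
\end{lem}

\begin{proof}
The smooth map in \eqref{eqn:graph} raises dimensions by $n(T')$. It remains to see that pull-back to the zero scheme of an invariant non-zero-divisor $t$ sends $F_j$ to $F_{j-1}$. This pull-back takes $[M]$ to $[M/tM]-[\ker(t:M\to M)]$. A coherent $G$-sheaf has a finite filtration by $G$-subsheaves such that, on each quotient, $t$ is either zero or injective. In the first case the class is zero. In the second it is $[M/tM]$, and the dimension of the support drops.
\end{proof}

Suppose $\dim Z\le d$, and let $Z_{(d)}$ be the set of points whose closure has dimension $d$. Localization and d\'evissage give
\[
z_d(Z):=G_0(G,Z)/F_{d-1}=\bigoplus_{[z]\in Z_{(d)}/G}K_0(G_z,\kappa(z)).
\]
Here $G_z$ is the stabilizer of $z$, and $K_0(G_z,\kappa(z))$ is the Grothendieck group of the abelian category of finite dimensional $\kappa(z)$-vector spaces with semi-linear $G_z$-action. By Lemma~\ref{lem:filt}, $f^*$ descends to these groups. This is the pull-back of cycles used in \cite{LS}.

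\begin{defn}
A \emph{support} on $T$ is a pair $\bZ=(Z,Z^-)$ of closed $G$-stable subsets with $Z^-\subset Z$. Its dimension is $\dim\bZ=\max(\dim Z,\,1+\dim Z^-)$. Inclusions, unions, inverse images and closures are taken member by member, and dimension estimates are checked member by member. If $\dim\bZ\le d$, we set
\[
c_d(\bZ):=\hofib\bigl(G^Z(G,T)/G^{Z^-}(G,T)\to z_d(Z)\bigr),
\]
where the quotient is the homotopy cofiber and the map is the evident one on $\pi_0$.
\end{defn}

The source of this map is connective and the target is discrete, so its naturality can be checked on $\pi_0$. Thus we have functorial maps
\[
f^*:c_d(\bZ)\to c_{d+n(T')-n(T)}(\bZ')
\]
whenever both sides are defined and $f^{-1}\bZ\subset\bZ'$. Clearly $c_d(\emptyset)=0$. If $Y\subset T$ is closed and $G$-stable with complement $U$, there is a natural fiber sequence
\begin{equation}\label{eqn:cloc}
c_d(\bZ\cap Y)\to c_d(\bZ)\to c_d(\bZ|_U),
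\end{equation}
by localization in $G$-theory and the corresponding short exact sequence for $z_d$. Push-forward identifies $c_d(\bZ)$ with the same construction on any closed $G$-stable subscheme containing $Z$.

\section{The homotopy coniveau tower and the cycle map}

\subsection{The main theorem}
Let $\Delta^r=\Spec k[t_0,\ldots,t_r]/(\sum t_j-1)$. For a non-empty subset $I$ of $[r]=\{0,\ldots,r\}$, the \emph{face} $\Delta^I$ is defined by $t_j=0$ for $j\notin I$. We write $W|_F$ for the part of $W$ lying over a face $F$.

Let $S_p(r)$ be the directed set of closed $G$-stable subsets $W\subset X\times\Delta^r$ such that $\dim W|_F\le p+\dim F$ for all faces $F$. Following \cite{LS}, put
\[
G_{(p)}(G,X,r)=\hocolim_{W\in S_p(r)}G^W(G,X\times\Delta^r),\qquad
z_p(G,X,r)=\varinjlim_{W\in S_p(r)}z_{p+r}(W).
\]
These are simplicial in $r$. The second group is the sum of the $K_0(G_x,\kappa(x))$ over the orbits of points of dimension $p+r$ whose closure lies in $S_p(r)$, and $CH_p(G,X,n)$ is defined as $\pi_nz_p(G,X,-)$. Let $G_{(p/p-1)}$ be the cofiber of $G_{(p-1)}\to G_{(p)}$. The maps $G_0(G,W)\to z_{p+r}(W)$ induce the cycle map $cl_p$.

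\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $X$ a $G$-scheme of finite type over a field $k$. For every $p\in\ZZ$, the map
\[
cl_p:G_{(p/p-1)}(G,X,-)\to z_p(G,X,-)
\]
is a weak equivalence on total spectra.
\end{theorem}

For $\sharp G$ invertible in $k$, this is the main theorem of \cite{LS}.

\begin{cor}
There is a strongly convergent spectral sequence \eqref{eqn:SS}.
\end{cor}

\begin{proof}
For $p\ge\dim X$ we have $G_{(p)}(G,X,r)=G(G,X\times\Delta^r)$, which is $G(G,X)$ by homotopy invariance \cite[\S4]{Thomason}. Since $G_{(p)}(G,X,r)$ is connective and vanishes for $r<-p$, the total spectrum has no homotopy below degree $-p$. So the spectral sequence of the tower converges strongly, and Theorem~\ref{thm:main} identifies its $E^1$-term.
\end{proof}

\subsection{The fiber of the cycle map}
Call a support $\bW$ on $X\times\Delta^r$ \emph{good} if $\dim\bW|_F\le p+\dim F$ for all faces $F$, that is, if $W\in S_p(r)$ and $W^-\in S_{p-1}(r)$. Let $\cS_p(X)$ be the category of pairs $(r,\bW)$ with $\bW$ good. A morphism $(r',\bW')\to(r,\bW)$ is an order-preserving map $g:[r']\to[r]$ with $g^{-1}\bW\subset\bW'$. Inverse images of good supports under such $g$ are good, so $\cS_p(X)$ is fibered over the category of the ordered sets $[r]$. By (H2), the fiber of $cl_p$ on total spectra is
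\[
C_p(X):=\hocolim_{(r,\bW)\in\cS_p(X)^\op}c_{p+r}(\bW).
\]
We have to prove that $C_p(X)=0$.

It is enough to do so for infinite $k$. Indeed, let $k$ be finite and $k'/k$ an extension of degree $n$. Pull-back followed by push-forward along $X_{k'}\to X$ is induced by the functor $M\mapsto M\otimes_kk'\cong M^{\oplus n}$, so it acts on $\pi_*C_p(X)$ as multiplication by $n$. For a prime $\ell$, let $k_\ell$ be the union of the extensions $k'$ of $\ell$-power degree. Then $C_p(X_{k_\ell})$ is the colimit of the $C_p(X_{k'})$. If it vanishes, $\pi_*C_p(X)$ is $\ell$-primary torsion. Now take $\ell=2$ and $\ell=3$.

\emph{From now on $k$ is infinite.} The next two sections establish localization for $C_p$ and reduce the theorem to affine $X$. We then treat the case $\dim X\le p$, and deduce the affine case from it.

\section{Affine spaces in place of simplices}

\begin{defn}
The category $\cE_p(X)$ has as objects the pairs $(A,\bZ)$, where $A$ is an affine space and $\bZ$ is a support on $X\times A$ with $\dim\bZ\le p+\dim A$. A morphism $(A',\bZ')\to(A,\bZ)$ is a morphism $f:A'\to A$ with $f^{-1}\bZ\subset\bZ'$. We write $c$ for the contravariant functor $(A,\bZ)\mapsto c_{p+\dim A}(\bZ)$.
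\end{defn}

For a $G$-stable open subscheme $U\subset X$ we have functors
\[
\cS_p(X)\xrightarrow{\ \iota\ }\cE_p(X)\xrightarrow{\ \rho\ }\cE_p(U),
\]
where $\iota(r,\bW)=(\Delta^r,\bW)$ and $\rho$ is restriction. Given $e=(A,\bZ)$ in $\cE_p(U)$, let $\Sing_X(e)$ be the simplicial set of those morphisms $\sigma:\Delta^r\to A$ for which $\sigma^{-1}\bZ$ is contained in a good support on $X\times\Delta^r$. It lies in $\Sing_U(e)$, which consists of the $\sigma$ such that $\sigma^{-1}\bZ$ is good on $U\times\Delta^r$.

An object of the comma category $\rho\iota/e$ is a simplex $\sigma$ of $\Sing_X(e)$ together with a good support containing $\sigma^{-1}\bZ$. So $\rho\iota/e$ is fibered over the category of simplices of $\Sing_X(e)$. The fibers are non-empty posets closed under unions, hence contractible, and (H2) gives
\begin{equation}\label{eqn:Sing}
\rho\iota/e\simeq\Sing_X(e).
\end{equation}

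\begin{lem}\label{lem:Kan}
For $e\in\cE_p(U)$, the simplicial set $\Sing_U(e)$ is a contractible Kan complex.
\end{lem}

\begin{proof}
We must fill in an arbitrary map from the boundary of the standard $r$-simplex, $r\ge0$. Identify $A$ with $\A^n$. By (H4), applied to $k[\Delta^*]$, there is a morphism $\sigma_0:\Delta^r\to A$ with the given boundary. The morphisms
\[
\sigma_v=\sigma_0+t_0\cdots t_r\,v,\qquad v\in A,
\]
all have that boundary. Let $\Delta^\circ\subset\Delta^r$ be the open set where $t_0\cdots t_r\neq0$. Since $(t,v)\mapsto(t,\sigma_v(t))$ is an automorphism of $\Delta^\circ\times A$, the inverse image of $\bZ$ in $U\times\Delta^\circ\times A$ has dimension at most $p+r+n$. Its fiber over a general $v\in A(k)$ therefore has dimension at most $p+r$. For such $v$ the support $\sigma_v^{-1}\bZ$ is good, as the conditions over the proper faces hold by assumption.
\end{proof}

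Taking $U=X$ and applying \eqref{eqn:Sing} and (H1), we obtain:

\begin{prop}\label{prop:model}
The comma categories of $\iota$ are contractible. In particular,
\[
C_p(X)\xrightarrow{\ \sim\ }\hocolim_{\cE_p(X)^\op}c .
\]
\end{prop}

We use this identification without further comment.

\section{Localization and reduction to the affine case}

Our goal in this section is the following theorem.

\begin{theorem}\label{thm:loc}
Let $Y\subset X$ be a closed $G$-stable subscheme with complement $U$. Then
\[
C_p(Y)\to C_p(X)\to C_p(U)
\]
is a homotopy fiber sequence. Here the composite is trivialized by the fact that supports lying over $Y$ restrict to the empty support over $U$.
\end{theorem}

The difficulty is that the closure in $X\times\Delta^r$ of a good support on $U\times\Delta^r$ need not be good. We begin with a dimension estimate in which the group plays no role. Points of $\A^n$ are multiplied coordinate by coordinate.

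\begin{lem}\label{lem:elim}
Let $Z\subset X\times\A^n$ be closed of dimension at most $d$. There is a finite set $H\subset\ZZ^n$ with the following property. Let $v_1,\ldots,v_m\in\NN^n$ be such that, for each $h\in H$, the numbers $h\cdot v_i$ are either all $\ge0$ or all $\le0$. Define $y:\A^m\to\A^n$ by $y(s)_j=\prod_is_i^{v_{ij}}$. Then the closure of
\[
\{(x,a,s)\in X\times\A^n\times\Gm^m\ :\ (x,y(s)a)\in Z\}
\]
in $X\times\A^n\times\A^m$ has fibers of dimension at most $d$ over $\A^m$.
\end{lem}

\begin{proof}
We may assume $d\ge0$ and, using a finite affine cover, that $X$ is closed in some $\A^\ell$. For each set $S$ of $d+1$ of the $\ell+n$ coordinates $(x,a)$, the projection of $Z$ to $\A^S$ is not dense. So there is a non-zero polynomial in the variables $S$ that vanishes on $Z$. Write it as $f_S=\sum_{\mu}f_{S,\mu}(x)\,a^\mu$, the sum being over finitely many $\mu\in\NN^n$ with $f_{S,\mu}\ne0$. Let $H$ consist of all differences of two exponents $\mu$ occurring in the same $f_S$. We have
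\[
f_S(x,y(s)a)=\sum_\mu f_{S,\mu}(x)\,a^\mu\prod_is_i^{\mu\cdot v_i}.
\]
By the hypothesis on the $v_i$, the monomials $\prod_is_i^{\mu\cdot v_i}$ are totally ordered by divisibility. Divide by the smallest one, say that of $\mu_0$. The resulting polynomial vanishes on the closure, and its coefficient of $a^{\mu_0}$ is $f_{S,\mu_0}(x)$. At every point $s\in\A^m$ it therefore specializes to a non-zero polynomial in the variables $S$. Thus, at each point of the fiber over $s$, any $d+1$ coordinates are algebraically dependent over $\kappa(s)$.
\end{proof}

\begin{lem}\label{lem:subdiv}
Let $\bV$ be a good support on $U\times\Delta^N$ and $\bW$ a good support on $X\times\Delta^N$. There exist a finite poset $P$, an order-preserving map $\pi$ from $P$ to the non-empty subsets of $[N]$, a functor $\alpha\mapsto(B_\alpha,\bY_\alpha)$ from $P$ to $\cE_p(X)$, and morphisms $\phi_\alpha:B_\alpha\to\Delta^{\pi(\alpha)}$, natural in $\alpha$, such that
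\begin{enumerate}
\item $\bY_\alpha$ contains $\phi_\alpha^{-1}\bV$ and $\phi_\alpha^{-1}\bW$;
\item for each non-empty $I\subset[N]$, the poset $P_I=\{\alpha:\pi(\alpha)\subset I\}$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The fan.} Regard $\Delta^I$ as a hyperplane in $\A^I$, and let $\bZ_I$ be the closure of
\[
(\bV\cup\bW)|_{\Delta^I}\times\A^{[N]\setminus I}
\]
in $X\times\A^{N+1}$. Goodness gives $\dim\bZ_I\le p+N$. Apply Lemma~\ref{lem:elim} to the two members of each $\bZ_I$, with $d=p+N$ and $d=p+N-1$ respectively, and let $H$ be the union of the resulting sets.

The coordinate hyperplanes and the hyperplanes $h^\perp$, $0\ne h\in H$, cut
\[
\partial=\{w\in\RR^{N+1}:\min_jw_j=0\}
\]
into rational cones. A barycentric subdivision gives a rational simplicial fan $\Sigma$ covering $\partial$, on each cone of which no $h\in H$ changes sign. Choose a non-zero integral vector on each ray, and let $R\subset\NN^{N+1}$ be the set of these vectors. We identify each cone with its set of generators in $R$; the zero cone is $\emptyset$. For $\tau\in\Sigma$ put
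\[
I(\tau)=\{j:v_j=0\text{ for all }v\in\tau\}.
\]
This set is non-empty, because the sum of the $v\in\tau$ lies in $\partial$.

\emph{The affine spaces.} Let $P$ be the set of pairs $\alpha=(\tau,\gamma)$ of cones with $\tau\subset\gamma$, and put $\pi(\alpha)=I(\tau)$. Define
\[
\square_\alpha=\{s\in\A^R:s_v=0\text{ for }v\in\tau,\ \ s_v=1\text{ for }v\notin\gamma\},
\]
and order $P$ by inclusion of the $\square_\alpha$. Put $y(s)_j=\prod_{v\in R}s_v^{v_j}$, and define
\[
B=\Bigl\{(s,a)\in\A^R\times\A^{N+1}:\sum_jy(s)_ja_j=1\Bigr\},\qquad
\phi:B\to\Delta^N,\quad\phi(s,a)=y(s)a.
\]
Let $B_\alpha$ be the part of $B$ over $\square_\alpha$. On $\square_\alpha$ we have $y_j=1$ for $j\in I(\gamma)$. Solving for one such $a_j$ shows that $B_\alpha\cong\square_\alpha\times\A^N$ is an affine space. On $\square_\alpha$ we also have $y_j=0$ for $j\notin I(\tau)$, so $\phi$ restricts to $\phi_\alpha:B_\alpha\to\Delta^{\pi(\alpha)}$.

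\emph{The supports.} Let $\square_\alpha^\circ\subset\square_\alpha$ be the torus where $s_v\ne0$ for all $v\in\gamma\setminus\tau$. Over $\square_\alpha^\circ$, put $y'(s)_j=\prod_{v\in\gamma\setminus\tau}s_v^{v_j}$. Then $y(s)a$ agrees with $y'(s)a$ in the coordinates $j\in I(\tau)$, and is zero in the others. Hence
\[
(x,y(s)a)\in\bV\cup\bW\quad\Longrightarrow\quad(x,y'(s)a)\in\bZ_{I(\tau)}.
\]
By Lemma~\ref{lem:elim}, the closure of the part of $\phi^{-1}(\bV\cup\bW)$ over $\square_\alpha^\circ$ has fibers of dimension at most $p+N$ over $\A^R$. Let $\bY$ be the union of these closures over all $\alpha\in P$. It is a support on $X\times B$ with the same bound on its fibers. Set $\bY_\alpha=\bY|_{B_\alpha}$. Then
\[
\dim\bY_\alpha\le p+N+\dim\square_\alpha=p+\dim B_\alpha,
\]
so the inclusions among the $B_\alpha$ define a functor to $\cE_p(X)$. Since $\square_\alpha$ is the union of the tori $\square^\circ_{(\tau',\gamma)}$ with $\tau\subset\tau'\subset\gamma$, condition (1) holds.

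\emph{Contractibility.} The set $\Sigma_I=\{\tau:I(\tau)\subset I\}$ is closed under passing to larger cones. Consider the map $P_I\to\Sigma_I$, $(\tau,\gamma)\mapsto\gamma$. Its comma category over $\gamma_0$ is contracted by
\[
(\tau,\gamma)\le(\tau,\gamma_0)\ge(\gamma_0,\gamma_0),
\]
so it is a weak equivalence by (H1). If $I=[N]$, then $\Sigma_I$ has the least element $\emptyset$ and we are done.

Otherwise $\emptyset\notin\Sigma_I$. Intersecting with the hyperplane $\sum w_j=1$ turns $\Sigma$ into a triangulation of the boundary of the real $N$-simplex. The open simplices belonging to $\Sigma_I$ fill out the open set
\[
O_I=\{w\in\partial:\textstyle\sum w_j=1,\ w_j>0\text{ for all }j\notin I\}.
\]
Like any open union of open simplices, $O_I$ deformation retracts onto the subcomplex of the barycentric subdivision spanned by their barycenters, which is the nerve of $\Sigma_I$. Every $w\in O_I$ has a vanishing coordinate with index in $I$. So $O_I$ is star-shaped about the barycenter of the face $[N]\setminus I$. This proves (2).
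\end{proof}

\begin{prop}\label{prop:cofinal}
For each $e=(A,\bZ)\in\cE_p(U)$, the category $\rho/e$ is contractible.
\end{prop}

\begin{proof}
The category is non-empty, as it contains $A$ with the closure of $\bZ$. The comma categories of $\rho\iota/e\to\rho/e$ are comma categories of $\iota$. So Proposition~\ref{prop:model} and \eqref{eqn:Sing} give
\[
\rho/e\simeq\rho\iota/e\simeq\Sing_X(e).
\]
By simplicial approximation \cite{Kan}, a map from a sphere to this space is represented by a simplicial map $K\to\Sing_X(e)$, where $K$ is a finite ordered simplicial complex triangulating the sphere. View $K$ as a subcomplex of a standard $N$-simplex, and identify it with its poset of faces $I\subset[N]$.

By Lemma~\ref{lem:Kan}, the map extends to an $N$-simplex $\sigma:\Delta^N\to A$ of $\Sing_U(e)$. Thus $\bV=\sigma^{-1}\bZ$ is good on $U\times\Delta^N$. For each $I\in K$ choose a good support on $X\times\Delta^I$ containing $\bV|_{\Delta^I}$. The union $\bW$ of these supports is good on $X\times\Delta^N$. The functor
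\[
\psi:K\to\rho/e,\qquad\psi(I)=(\Delta^I,\ \bW|_{\Delta^I},\ \sigma|_{\Delta^I}),
\]
factors through $\rho\iota/e$ and represents the given map. We show that it is null-homotopic.

Apply Lemma~\ref{lem:subdiv} to $\bV$ and $\bW$. By (1), the formula $\lambda(\alpha)=(B_\alpha,\bY_\alpha,\sigma\phi_\alpha)$ defines a functor $\lambda:P\to\rho/e$. It is null-homotopic because $P=P_{[N]}$ is contractible. Put $P_K=\pi^{-1}(K)$. Again by (1), the $\phi_\alpha$ form a natural transformation $\lambda|_{P_K}\to\psi\pi$, so $\psi\pi$ is null-homotopic. Finally, the comma categories of $\pi:P_K\to K$ are the contractible posets $P_I$, so this map is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Take the homotopy colimit over $\cE_p(X)^\op$ of the fiber sequences
\[
c(\bZ\cap(Y\times A))\to c(\bZ)\to c(\bZ|_{U\times A})
\]
given by \eqref{eqn:cloc}. The middle term is $C_p(X)$. The right-hand term is $C_p(U)$, by Proposition~\ref{prop:cofinal} and (H1). By Proposition~\ref{prop:model}, the left-hand term can be computed over $\cS_p(X)^\op$. For fixed $r$, intersection with $Y\times\Delta^r$ retracts the directed set of good supports on $X\times\Delta^r$ onto that of good supports on $Y\times\Delta^r$. So the left-hand term is $C_p(Y)$.
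\end{proof}

\begin{rem}
Only the functoriality of $c$ and the sequence \eqref{eqn:cloc} were used. The same proof therefore gives localization for $G_{(p)}(G,X,-)$ and $z_p(G,X,-)$. For trivial $G$, the latter is the localization theorem of \cite{BlochMov}.
\end{rem}

\begin{cor}\label{cor:affine}
If $C_p(X)=0$ for all affine $G$-schemes, then $C_p(X)=0$ for all $G$-schemes.
\end{cor}

\begin{proof}
Every $G$-scheme has a dense $G$-stable affine open subscheme. To find one, intersect the translates of a dense affine open to obtain a dense $G$-stable separated open. Then choose a dense affine open inside it, and intersect the translates again. Now apply Theorem~\ref{thm:loc} and induction on $\dim X$.
\end{proof}

\section{The case of top dimension}

\begin{prop}\label{prop:top}
If $\dim X\le p$, then $C_p(X)=0$.
\end{prop}

\begin{proof}
By d\'evissage we may assume that $X$ is reduced. The set $S_p(r)$ has the largest element $X\times\Delta^r$. A closed $G$-stable subset lies in $S_{p-1}(r)$ if and only if it contains no point $\xi\times v$, with $\xi\in X_{(p)}$ and $v$ a vertex. Indeed, a closed subset of $X\times F$ of dimension $p+\dim F$ contains some $\xi\times F$. Hence $G_{(p/p-1)}(G,X,r)$ is the equivariant $G$-theory of the semi-localization of $X\times\Delta^r$ at the points $\xi\times v$. The cycle map splits as a sum over the orbits in $X_{(p)}$, and we treat one orbit at a time.

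Let $L$ be the product of the residue fields of the points of the orbit. Then $E=L^G$ is a field and $L$ is finite over $E$. Coherent $G$-sheaves on $\Spec L$ are finitely generated modules over the twisted group ring $\Lambda=L^{tw}[G]$, a finite dimensional $E$-algebra. Let $\cO_r$ be the semi-local ring of $\Delta^r_E$ at its vertices, and $E_r$ its fraction field. Our summand of $cl_p$ is the map
\[
G(\Lambda\otimes_E\cO_r)\to G_0(\Lambda\otimes_EE_r),
\]
where $G$ now denotes the $K$-theory of finitely generated modules.

By d\'evissage, which is compatible with the simplicial structure, we may replace $\Lambda$ with its quotient by the radical. So we assume that $\Lambda$ is semi-simple; this is automatic if $\sharp G$ is invertible in $k$. Then $\Lambda\otimes\cO_r$ is a central localization of a polynomial ring over $\Lambda$, hence regular noetherian, and its $G$-theory is its $K$-theory. Consider
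\[
G_0(\Lambda)\to G_0(\Lambda\otimes\cO_r)\to G_0(\Lambda\otimes E_r).
\]
The first map is surjective, by homotopy invariance \cite[\S6]{Quillen} and localization. The composite is bijective: for a finite dimensional division $E$-algebra $D$, the ring $D\otimes E_r$ is a finite dimensional domain over $E_r$, so again a division algebra. Thus the cycle map is bijective on $\pi_0$ for each $r$. Its fiber is therefore the connected cover of $K(\Lambda\otimes\cO_r)$, whose infinite loop space is $B\GL(\Lambda\otimes\cO_r)^+$ by \cite{Grayson}.

We claim that the simplicial group $\GL_n(\Lambda\otimes\cO_*)$ is contractible. An element of $M_n(\Lambda)\otimes\cO_r$ is invertible if and only if its values at the vertices are invertible. One sees this from the determinant of left multiplication on this free $\cO_r$-module. By (H4), a map from the boundary of an $r$-simplex to $\GL_n(\Lambda\otimes\cO_*)$ can be filled in $M_n(\Lambda)\otimes\cO_*$. For $r\ge1$ all vertices lie on the boundary, so any filling is invertible. This proves the claim.

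Consequently $|B\GL(\Lambda\otimes\cO_*)|$ is contractible. The plus construction preserves homology, so $|B\GL(\Lambda\otimes\cO_*)^+|$ is acyclic. Since $\Omega^\infty$ commutes with realization of connective spectra, this is the infinite loop space of our summand of $C_p(X)$. An acyclic infinite loop space is contractible.
\end{proof}

\section{The affine case}

Now let $X$ be affine. For a closed $G$-stable subset $W\subset X\times\Delta^r$, put
\[
T_W=(X\times\Delta^r\times\A^1)\setminus(W\times0).
\]
This is an $X$-domain containing $X\times\Delta^r\times\Gm$. For $\epsilon\ge0$, let $\cE^\epsilon(T_W)$ be the full subcategory of $\cE_{p+r}(T_W)$ consisting of the $(B,\bZ)$ with
\[
\dim\bZ|_F\le p+\dim F+\dim B+\epsilon\quad\text{for all faces }F\subset\Delta^r.
\]
Note that $\cE^r(T_W)=\cE_{p+r}(T_W)$. Supports in $\cE^0(T_W)$ can be pulled back to the faces of $\Delta^r$. We write $\bar C(T_W)$ for the homotopy colimit of $c$ over $\cE^0(T_W)^\op$.

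\begin{lem}\label{lem:shear}
The map $\bar C(T_W)\to C_{p+r}(T_W)$ is a weak equivalence.
\end{lem}

\begin{proof}
The set $W$ is the zero locus of finitely many $G$-invariant functions $f_1,\ldots,f_m$ on $X\times\Delta^r$. One may take the non-leading coefficients of the polynomials $\prod_{g\in G}(u-gh)$ in a variable $u$, with $h$ running through generators of the ideal of $W$. Let $V=\A^r\times\A^m$, where $\A^r$ is the group of translations of $\Delta^r$. For $(b,\lambda)\in V$ and $(x,t,s)\in X\times\Delta^r\times\A^1$, put
\[
\theta(x,t,s;b,\lambda)=\Bigl(x,\ \ t+sb,\ \ s+\sum_i\lambda_if_i(x,t+sb)\Bigr).
\]
This is a composite of two shears, each an equivariant automorphism fixing $W\times0$ pointwise. So $\theta:T_W\times V\to T_W$ is a morphism of $X$-domains, and it is a family of automorphisms of $T_W$ equal to the identity at $0\in V$. Hence
\[
\Theta(B,\bZ)=(V\times B,\ \theta^{-1}\bZ)
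\]
is an endofunctor of $\cE_{p+r}(T_W)$. The inclusions $0\times B\to V\times B$ form a natural transformation $\eta:\id\to\Theta$. Pull-back by $\theta$ gives $\theta^*:c\to c\Theta$, with $\eta^*\theta^*=\id$.

We claim that $\Theta$ maps $\cE^\epsilon$ into $\cE^{\max(\epsilon-1,0)}$. Take $(B,\bZ)\in\cE^\epsilon$ and a face $F$, and split $(\theta^{-1}\bZ)|_F$ into two parts.

Where $s\neq0$, a point $(x,t,s;b,\lambda;\beta)$, $\beta\in B$, is determined by $t\in F$, by $\lambda$, and by its image in $\bZ$. Indeed, from these one recovers first $s$ and then $b$. So this part has dimension at most
\[
\dim F+m+(p+r+\dim B)=p+\dim F+\dim(V\times B).
\]

Where $s=0$ we have $(x,t)\notin W$, so some $f_i(x,t)$ is non-zero. Here $\theta$ is given by $(x,t,\sum\lambda_if_i(x,t))$. This part thus maps to $\bZ|_F$ with fibers of dimension at most $\dim V-1$, and has dimension at most
\[
p+\dim F+\dim(V\times B)+\epsilon-1.
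\]
The claim follows.

For $\epsilon\ge1$, the pair $(\Theta,\theta^*)$ now gives a map from the homotopy colimit of $c$ on $\cE^\epsilon$ to that on $\cE^{\epsilon-1}$. By (H3) and $\eta^*\theta^*=\id$, both of its composites with the map induced by the inclusion $\cE^{\epsilon-1}\subset\cE^\epsilon$ are homotopic to the identity. Apply this for $\epsilon=r,\ldots,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:affine} we may assume that $X$ is affine. Let $(r,\bW)$ be an object of $\cS=\cS_p(X)$, with $\bW=(W,W^-)$. Theorem~\ref{thm:loc} gives a fiber sequence
\[
C_{p+r}(W)\to C_{p+r}(T_\emptyset)\to C_{p+r}(T_W),
\]
where $T_\emptyset=X\times\Delta^r\times\A^1$. Since $\dim W\le p+r$, the first term vanishes by Proposition~\ref{prop:top}. By Lemma~\ref{lem:shear}, restriction is therefore a weak equivalence
\begin{equation}\label{eqn:key}
\bar C(T_\emptyset)\xrightarrow{\ \sim\ }\bar C(T_W).
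\end{equation}

Now let $(r,\bW)$ vary. A morphism $g:(r',\bW')\to(r,\bW)$ in $\cS$ maps $T_{W'}$ to $T_W$, and inverse image carries $\cE^0(T_W)$ to $\cE^0(T_{W'})$. So the categories $\cE^0(T_W)$ are the fibers of a fibered category $\cR'$ over $\cS$. Its objects are the $(r,\bW,B,\bZ)$, and its morphisms are the pairs $(g,f)$, with $g$ in $\cS$ and $f:B'\to B$, such that $(g\times f)^{-1}\bZ\subset\bZ'$. Define $\cR$ in the same way, with fibers $\cE^0(T_\emptyset)$. We have a commutative diagram of categories
\[
\xymatrix{
\cS\ar[r]\ar@{=}[d]&\cR\ar[r]\ar[d]&\cE_p(X\times\A^1)\ar[d]\\
\cS\ar[r]&\cR'\ar[r]&\cE_p(X\times\Gm).}
\]
The vertical arrows are restrictions. The left-hand horizontal arrows take $B=\Spec k$, with $\bZ=\bW\times0$ in the top row and $\bZ=\emptyset$ in the bottom row. The right-hand horizontal arrows send $(r,\bW,B,\bZ)$ to the affine space $\Delta^r\times B$ with the support $\bZ$, restricted to $X\times\Gm$ in the bottom row.

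Take homotopy colimits of $c$. By (H2) we obtain a commutative diagram
\[
\xymatrix{
C_p(X)\ar[r]\ar[d]&\hocolim_{\cS^\op}\bar C(T_\emptyset)\ar[r]\ar[d]&C_p(X\times\A^1)\ar[d]\\
0\ar[r]&\hocolim_{\cS^\op}\bar C(T_W)\ar[r]&C_p(X\times\Gm).}
\]
The outer rectangle is the one given by Theorem~\ref{thm:loc} for $X\times0\subset X\times\A^1$. So the induced map from the fiber of the left column to the fiber of the right column is a weak equivalence. This map factors through the fiber of the middle column, which is zero by \eqref{eqn:key}. Hence $C_p(X)=0$.
\end{proof}

\end{document}
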